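# Separating polynomial van der Waerden recurrence from measurable recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griesmer constructed a Bohr dense set of integers that is not a set of measurable recurrence. We construct a set $S$ that is not a set of measurable recurrence, although the multidimensional polynomial van der Waerden theorem holds along every translate of $S$. We prove a corresponding hereditary statement in every countably infinite abelian group.

## 1. Introduction

Let $G$ be a countably infinite abelian group. A set $R\subseteq G$ is *$\delta$-nonrecurrent* if there are a probability preserving $G$-action and a set $B$ with $\mu(B)>\delta$ and $\mu(B\cap T_gB)=0$ for all $g\in R$. It is a *set of measurable recurrence* if it is not $\delta$-nonrecurrent for any $\delta>0$. It is a *set of topological recurrence* if every finite colouring of $G$ has two points of the same colour with difference in $R$.

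### Previous results

- Kříž [Kr] found a set of topological recurrence in $\mathbb Z$ that is not a set of measurable recurrence. Forrest [F] did the same in $\bigoplus\mathbb Z/2\mathbb Z$. Liu, Wu, Yang and Zhang [LWYZ] announced the extension to every $G$.
- Griesmer [G3] found, for each $\delta<1/2$, a Bohr dense $\delta$-nonrecurrent subset of any given Bohr dense subset of $\mathbb Z$. He had earlier found Bohr dense nonrecurrent sets in $\bigoplus\mathbb Z/p\mathbb Z$ [G1].
- In $\bigoplus\mathbb Z/2\mathbb Z$, Griesmer [G1, G2] found a nonrecurrent set all of whose translates are sets of topological recurrence. He asked whether such sets exist in other groups, including $\mathbb Z$ [G2, Question 2.2(iii)].

All these results concern single recurrence. A set $S\subseteq\mathbb N$ is *large* [BGL] if every finite colouring of $\mathbb N$ has arbitrarily long monochromatic progressions with difference in $S$. To my knowledge, it was not known whether a large set can fail to be a set of measurable recurrence; see [R, §4].

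### New results

**Theorem 1.** For every $\varepsilon>0$ there are $S,A\subseteq\mathbb N$ with the following properties.

1. $A$ has natural density greater than $\frac12-\varepsilon$, and $(A-A)\cap S=\varnothing$.
2. For every $m\in\mathbb Z$, every finite colouring of $\mathbb Z^\ell$, and all polynomials $P_1,\dots,P_k:\mathbb Z\to\mathbb Z^\ell$ vanishing at $0$, there are $x\in\mathbb Z^\ell$ and a nonzero $n\in S-m$ such that $x,\ x+P_1(n),\dots,x+P_k(n)$ have the same colour.
3. For every nonconstant $Q\in\mathbb Z[x]$, the set $Q(S)\setminus\{0\}$ is not a set of measurable recurrence.

The case $k=\ell=1$, $P_1(n)=n$ of (2) already implies Bohr denseness, and hence [G3, Theorem 1.1]. It also answers Griesmer's question for $\mathbb Z$. The linear case shows that every $(S-m)\cap\mathbb N$ is large. Large sets meet every nil-Bohr neighbourhood of $0$ [HSY, Theorem A], so $A-A$ contains no translate of such a neighbourhood. The constant $\frac12$ cannot be increased, since $A\cap(A+s)=\varnothing$ for $s\in S$.

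A map $P:G\to H$ between abelian groups is a *polynomial of degree at most $D$* if $\Delta_{h_0}\cdots\Delta_{h_D}P=0$ for all $h_i\in G$, where $\Delta_hP(g)=P(g+h)-P(g)$. It is *normalized* if $P(0)=0$.

Call $R\subseteq G$ **$(D,k,r)$-recurrent** if the following holds. For every abelian group $H$, all normalized polynomials $P_1,\dots,P_k:G\to H$ of degree at most $D$, and every $r$-colouring of $H$, there are $x\in H$ and $g\in R$ such that $x,x+P_1(g),\dots,x+P_k(g)$ have the same colour.

For $D,k\in\{1,2,\dots,\infty\}$, call $E\subseteq G$ **$(D,k)$-dense** if $(E-a)\setminus\{0\}$ is $(D',k',r)$-recurrent for all $a\in G$ and all positive integers $D'\le D$, $k'\le k$ and $r$.

**Theorem 2.** Let $E\subseteq G$ be $(D,k)$-dense; for example, $E=G$. There is a $(D,k)$-dense set $S\subseteq E$ such that no set $(S-a)\setminus\{0\}$, $a\in G$, is a set of measurable recurrence. One can also arrange the following.

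- If $G$ has unbounded exponent, $S$ is $\delta$-nonrecurrent for any prescribed $\delta<\frac12$.
- If $G=\mathbb Z$, then $Q(S)\setminus\{0\}$ is not a set of measurable recurrence for any $Q\in\mathbb Z[x]$ with $1\le\deg Q\le D$.

The case $D=k=1$ answers parts (ii) and (iii) of [G2, Question 2.2] for every $G$.

Both theorems come from a finite statement. Write $\mathbb Z_q=\mathbb Z/q\mathbb Z$ and $[n]=\{1,\dots,n\}$. Let $V$ be a finite set and $0<\varepsilon<1$. Call $\Theta\subseteq\mathbb Z_q^V$ **$\varepsilon$-coherent** if there are $F:\mathbb Z_q^V\to\mathbb Z_q$ and $\Omega\subseteq\mathbb Z_q^V$ of density at least $1-\varepsilon$ such that
$$F(z+t)=F(z)+1\qquad\text{for all }z\in\Omega,\ t\in\Theta .$$
A family $\mathcal I$ of subsets of $V$ is $\varepsilon$-coherent modulo $q$ if $\{\mathbf 1_I:I\in\mathcal I\}\subseteq\mathbb Z_q^V$ is $\varepsilon$-coherent. For $q\ge2$, such a family cannot contain $\varnothing$. Given group elements $(g_v)_{v\in V}$, write $g_I=\sum_{v\in I}g_v$.

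**Theorem 3.** For all integers $q\ge2$ and $D,k,r\ge1$, and all $0<\varepsilon<1$, there are a finite set $V$ and a family $\mathcal I$ of its subsets, $\varepsilon$-coherent modulo $q$, with the following property. For any elements $(g_v)_{v\in V}$ of any abelian group, the set $\{g_I:I\in\mathcal I\}$ is $(D,k,r)$-recurrent.

### Method and credit

The usual proof of the polynomial van der Waerden theorem builds a chain of points and applies the pigeonhole principle. We build a high-dimensional grid instead, and apply a Borsuk–Ulam theorem. This allows coherence to survive each step of the induction.

The induction scheme is that of Bergelson and Leibman [BL], and the grid is built with Shelah's product argument [Sh]. Pálvölgyi [P] combines a product argument with a Kneser-type theorem in a related way in Euclidean Ramsey theory. The use of Hamming balls goes back to Kříž and Ruzsa. Sections 5 and 6 adapt the extension and diagonalization scheme of [G3].

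## 2. The topological input

We use the following standard consequence of equivariant $K$-theory [Ko, §1]. Let $U,W$ be unitary representations of a finite group, and suppose there is a continuous equivariant map from the unit sphere of $U$ to that of $W$. Then $\lambda_{-1}U=\sum_i(-1)^i\Lambda^iU$ divides $\lambda_{-1}W$ in the complex representation ring. Note that the character of $\lambda_{-1}U$ at $g$ is $\det(1-g|_U)$.

The next lemma follows the idea of Bárány's proof of Kneser's conjecture [B]. For prime $q$, compare [LWYZ].

**Lemma 4.** Let $q$ be a prime power and $K=2rq^3$. For every $d$, every $r$-colouring of $\mathbb Z_q^d$ has points $x,x'$ of the same colour with $x'_v-x_v=1$ for all but at most $K$ indices $v$.

*Proof.* Write $q=p^e$ and $\omega=\exp(2\pi i/q)$. Let $N=rq^2$, and let $\Sigma$ be the unit sphere of $\mathbb C^N$.

We claim that if nonempty closed sets $C_1,\dots,C_r$ cover $\Sigma$, then one of them contains a pair $z,\omega z$. Put $f(z)=(\operatorname{dist}(z,C_i))_{i\le r}$. If the claim fails, then $f(\omega z)\ne f(z)$ for all $z$. Hence
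$$z\mapsto\big(f(\omega^{j+1}z)-f(\omega^jz)\big)_{j\in\mathbb Z_q}$$
is a nowhere vanishing map into $W=\{(w_j)\in(\mathbb C^r)^q:\sum_j w_j=0\}$. It is equivariant when the generator of $\mathbb Z_q$ acts by $\omega$ on $\Sigma$ and by cyclic shift on $W$.

Normalize this map and evaluate the resulting divisibility at the generator. We find that $(1-\omega)^N$ divides $\prod_{j=1}^{q-1}(1-\omega^j)^r=q^r$ in $\mathbb Z[\omega]$. The field norm of $1-\omega$ is $p$, so $N\le re\varphi(q)<rq^2$. This contradiction proves the claim.

Choose distinct points $\zeta_1,\dots,\zeta_d$ on the unit circle, and put $\ell_v(z)=\sum_{n=1}^Nz_n\zeta_v^n$. Define $\sigma:\Sigma\to\mathbb Z_q^d$ by $\sigma(z)_v=j$ if $\ell_v(z)$ has argument in $[2\pi j/q,2\pi(j+1)/q)$, with $\sigma(z)_v=0$ if $\ell_v(z)=0$.

Call $v$ *bad* for $z$ if $\ell_v(z)\in\mathbb R\omega^j$ for some $j$. For each $j$, the function $\zeta\mapsto\operatorname{Im}(\omega^{-j}\sum_n z_n\zeta^n)$ is a nonzero trigonometric polynomial of degree at most $N$. It has at most $2N$ zeros, so at most $2Nq=K$ indices are bad.

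Pull the colouring back by $\sigma$. Apply the claim to the closures of the nonempty colour classes, repeating one if necessary. We obtain $z$, and points $y,y'$ of the same colour arbitrarily close to $z,\omega z$ respectively. If they are close enough, then $\sigma(y)_v=\sigma(z)_v$ and $\sigma(y')_v=\sigma(z)_v+1$ for every $v$ that is not bad for $z$. ∎

**Lemma 5.** For all $q\ge2$, $r$ and $\varepsilon$, there are $d$, $M\ge q$ and an $\varepsilon$-coherent $\Theta\subseteq\mathbb Z_q^d$ with the following property. Every $r$-colouring of $\{0,\dots,M\}^d$ has points $a,a'$ of the same colour with $a\le a'$ coordinatewise and $(a'-a)\bmod q\in\Theta$.

*Proof.* We first find an $\varepsilon$-coherent $\Theta$ such that every $r$-colouring of $\mathbb Z_q^d$ has a monochromatic pair with difference in $\Theta$.

Suppose $q$ is a prime power. Let $\Theta$ consist of the vectors equal to $1$ outside at most $K$ coordinates, with $K$ as in Lemma 4. Let $F(z)$ be a most frequent entry of $z$. Let $\Omega$ be the set where the count of this entry exceeds that of every other symbol by more than $2K$. Then $F(z+t)=F(z)+1$ for $z\in\Omega$ and $t\in\Theta$. For uniformly random $z$, the difference between the counts of two given symbols is a sum of $d$ i.i.d. variables of mean $0$ and variance $2/q$. By the central limit theorem, the density of $\Omega$ tends to $1$ as $d\to\infty$.

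Next suppose $q=q_1q_2$ with coprime $q_1,q_2>1$. Inductively take $\varepsilon/2$-coherent sets $\Theta_1\subseteq\mathbb Z_{q_1}^{d_1}$ for $r$ colours and $\Theta_2\subseteq\mathbb Z_{q_2}^{d_2}$ for $r^{q_1^{d_1}}$ colours. Given a colouring $c$ of the product group, find $y'-y\in\Theta_2$ with $c(\cdot,y)=c(\cdot,y')$. Then find $x'-x\in\Theta_1$ with $c(x,y)=c(x',y)$. So $\Theta=\Theta_1\times\Theta_2$ has the colouring property. The product group is a direct summand of $\mathbb Z_q^d$ for $d=\max(d_1,d_2)$. Projection onto it, followed by $(F_1,F_2)$, witnesses coherence.

Finally put $M=q(r^{q^d}+1)$, and let $c$ colour $\{0,\dots,M\}^d$. By pigeonhole there are $0\le j<j'\le r^{q^d}$ such that $c(qj\mathbf 1+x)=c(qj'\mathbf 1+x)$ for all $x\in\{0,\dots,q-1\}^d$. Choose $x,x'$ in this cube with $c(qj\mathbf 1+x)=c(qj\mathbf 1+x')$ and $(x'-x)\bmod q\in\Theta$. Take $a=qj\mathbf 1+x$ and $a'=qj'\mathbf 1+x'$. ∎

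## 3. Proof of Theorem 3

Fix $q$ and $D$. In this section a *family* is a finite set of normalized polynomials $G\to H$ of degree at most $D$, where $G,H$ are arbitrary abelian groups.

Two polynomials of degree $j\ge1$ are *equivalent* if their difference has degree less than $j$. The *type* of a family is $(w_D,\dots,w_1)$, where $w_j$ counts the equivalence classes of its members of degree $j$. Types are well ordered lexicographically.

Let $\mathcal P$ be a nonempty family of nonzero polynomials, and let $P_*\in\mathcal P$ have minimal degree $j_*$. For finite $Z\subseteq G$, define
$$\mathcal P[Z]=\{g\mapsto P(h+g)-P(h)-P_*(g):P\in\mathcal P,\ h\in Z\}.$$
This family has smaller type than $\mathcal P$. Indeed, $P(h+g)-P(h)-P(g)$ has smaller degree in $g$ than $P$. So the classes of degree above $j_*$ are unchanged. In degree $j_*$, the class of $P_*$ disappears and the other classes are translated by $-P_*$.

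We prove the following by induction on $\tau$. Theorem 3 is the case $\tau=(k,\dots,k)$.

> **Statement $(\tau)$.** For all $k,r,\varepsilon$ there are a finite set $V$, a nonempty $\varepsilon$-coherent family $\mathcal I$ of subsets of $V$, and an integer $B$, with the following property. For any $G,H$, any $(g_v)\in G^V$, and any family $\mathcal P$ of size at most $k$ and type at most $\tau$, there is $X\subseteq H$ with $|X|\le B$ such that every $r$-colouring $c$ of $H$ admits $x\in X$ and $I\in\mathcal I$ with
> $$c(x+P(g_I))=c(x)\qquad\text{for all }P\in\mathcal P.$$

For $\tau=0$ we have $\mathcal P\subseteq\{0\}$. Take $V=\{1\}$, $\mathcal I=\{V\}$, $F(z)=z$ and $X=\{0\}$. Now let $\tau>0$, and assume the statement for all smaller types.

**Step 1: parameters.** Take $d,M,\Theta$ from Lemma 5 for $q,r,\varepsilon/2$, with coherence witnessed by $F_0,\Omega_0$. Put $m=dM$ and identify $[m]$ with $[d]\times[M]$ in any way.

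For $b=1,\dots,m$ in turn, define
$$k_b=k\,2^{|V_1|+\dots+|V_{b-1}|},\qquad C_b=k\,4^m\prod_{b'<b}B_{b'}|\mathcal I_{b'}|.$$
Let $\tau_b$ be the largest type below $\tau$ all of whose entries are at most $k_b$. Let $(V_b,\mathcal I_b,B_b)$ be given by Statement $(\tau_b)$ with parameters $k_b$, $r^{C_b}$ and $\varepsilon/(2m)$. Let $F_b,\Omega_b$ witness its coherence.

Let $V$ be the disjoint union of $V_1,\dots,V_m$ and $d$ extra points $*_1,\dots,*_d$. For $L\subseteq[d]\times[M]$, let $t(L)\in\mathbb Z_q^d$ have $i$th coordinate $|\{j:(i,j)\in L\}|$ modulo $q$. Define
$$\mathcal I=\Big\{\bigcup_{b\in L}I_b:\ t(L)\in\Theta,\ I_b\in\mathcal I_b\Big\},\qquad B=2^m\prod_{b}B_b|\mathcal I_b|.$$
The family $\mathcal I$ is nonempty because $\Theta\neq\varnothing$ and $M\ge q$.

**Step 2: coherence.** For $z\in\mathbb Z_q^V$ put
$$\pi(z)=\Big(z_{*_i}+\sum_{j=1}^MF_{(i,j)}\big(z|_{V_{(i,j)}}\big)\Big)_{i\le d},\qquad F=F_0\circ\pi .$$
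The extra coordinates make $\pi(z)$ uniform when $z$ is uniform. So
$$\Omega=\{z:\ \pi(z)\in\Omega_0\text{ and }z|_{V_b}\in\Omega_b\text{ for all }b\}$$
has density at least $1-\varepsilon$. If $z\in\Omega$ and $I=\bigcup_{b\in L}I_b\in\mathcal I$, then $\pi(z+\mathbf 1_I)=\pi(z)+t(L)$. Hence $F(z+\mathbf 1_I)=F(z)+1$.

**Step 3: the grid.** Let $\mathcal P$ and $(g_v)$ be given. We may discard the zero polynomial and assume $\mathcal P\ne\varnothing$. Choose $P_*$ as above and put
$$\mathcal P_b=\mathcal P\big[\{g_I:I\subseteq V_1\cup\dots\cup V_{b-1}\}\big].$$
This family has size at most $k_b$ and type below $\tau$, hence type at most $\tau_b$. Let $X_b$, with $|X_b|\le B_b$, be the set supplied by Statement $(\tau_b)$ for $\mathcal P_b$ and $(g_v)_{v\in V_b}$.

For any choice of pairs $(x_b,I_b)\in X_b\times\mathcal I_b$, write
$$y_b=g_{I_b},\qquad y_L=\sum_{b\in L}y_b,\qquad \xi(J)=\sum_{b=1}^mx_b-\sum_{b\in J}P_*(y_b)\qquad(J,L\subseteq[m]).$$
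Let $X$ be the set of all possible values of $\xi(J)$. Then $|X|\le B$, and $X$ does not depend on any colouring.

Let $c$ be an $r$-colouring of $H$. We claim that the pairs can be chosen so that
$$c\big(\xi(J\cup L)+P(y_L)\big)=c\big(\xi(J)\big)\quad\text{for all disjoint }J,L\subseteq[m]\text{ and all }P\in\mathcal P.\tag{1}$$

Choose them in the order $b=m,m-1,\dots,1$. At stage $b$, consider all elements
$$w=\sum_{b'\ne b}x_{b'}-\sum_{b'\in J\cup L'}P_*(y_{b'})+P(y_{L'}),\tag{2}$$
where $P\in\mathcal P$, $J\subseteq[m]\setminus\{b\}$ and $L'\subseteq[b-1]$. In (2) the pairs with $b'>b$ have been fixed, while those with $b'<b$ range over all their possible values. These elements form a set $W_b$ of size at most $C_b$.

The colouring $x\mapsto(c(x+w))_{w\in W_b}$ has at most $r^{C_b}$ colours. So we can choose $(x_b,I_b)\in X_b\times\mathcal I_b$ with
$$c(x_b+w+P'(y_b))=c(x_b+w)\qquad(w\in W_b,\ P'\in\mathcal P_b).\tag{3}$$

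We verify (1) by induction on $|L|$. It is trivial for $L=\varnothing$. Otherwise let $b=\max L$ and $L'=L\setminus\{b\}$. Take $w\in W_b$ as in (2), and let $P'(g)=P(y_{L'}+g)-P(y_{L'})-P_*(g)$, which belongs to $\mathcal P_b$. Then
$$\xi(J\cup L')+P(y_{L'})=x_b+w,\qquad \xi(J\cup L)+P(y_L)=x_b+w+P'(y_b).$$
These points have the same colour by (3), which proves (1).

**Step 4: conclusion.** For $a\in\{0,\dots,M\}^d$ let $J(a)=\{(i,j):1\le j\le a_i\}$, and give $a$ the colour $c(\xi(J(a)))$. Lemma 5 gives $a\le a'$ of the same colour such that $L=J(a')\setminus J(a)$ satisfies $t(L)\in\Theta$.

Put $I=\bigcup_{b\in L}I_b\in\mathcal I$ and $x=\xi(J(a'))\in X$. Then $g_I=y_L$, and (1) gives
$$c(x+P(g_I))=c(\xi(J(a)))=c(x)\qquad(P\in\mathcal P).$$
This proves Statement $(\tau)$, and with it Theorem 3. ∎

In an infinite group one can choose the $g_v$ so that no nonempty subsum vanishes. Hence $G$ is $(\infty,\infty)$-dense. Choosing $g_v>|a|$ shows likewise that $\mathbb N$ is $(\infty,\infty)$-dense in $\mathbb Z$.

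## 4. Dense sets and open sets

From now on fix a countably infinite abelian group $G$ and $D,k\in\{1,2,\dots,\infty\}$. *Dense* means $(D,k)$-dense. A *level* is a triple $\lambda=(D',k',r)$ of positive integers with $D'\le D$ and $k'\le k$. On $\mathbb T^n=(\mathbb R/\mathbb Z)^n$, let $\|\cdot\|$ be the sup-distance to $0$ and let $\mu$ be Haar measure.

Give $G$ the weakest topology in which all polynomials $G\to\mathbb T$ of finite degree at most $D$ are continuous. This topology is translation invariant. It refines the Bohr topology, so it is Hausdorff.

**Lemma 6.** Let $\lambda$ be a level.

1. Every $\lambda$-recurrent set has a finite $\lambda$-recurrent subset.
2. If $E$ is dense and $O$ is open and $\lambda$-recurrent, then $E\cap O$ is $\lambda$-recurrent. In particular, taking $r=1$, $E$ meets every nonempty open set.

*Proof.* (1) Let $R_1\subseteq R_2\subseteq\cdots$ be finite sets with union $R$. Suppose that $H_i,(P_{ij})_j,c_i$ witness that $R_i$ is not $\lambda$-recurrent, for every $i$. Put $H=\prod_iH_i$ and $P_j=(P_{ij})_i$. Colour $x\in H$ by the limit of $c_i(x_i)$ along a fixed nonprincipal ultrafilter. A monochromatic pattern with parameter $g\in R$ would be monochromatic in infinitely many coordinates $i$. This is impossible once $g\in R_i$. So $R$ is not $\lambda$-recurrent.

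(2) Let $H$, $P_1,\dots,P_{k'}$ and $c$ be given, and put $P_0=0$. Replace $c$ by a point of a minimal subsystem of its orbit closure in $[r]^H$. This is allowed because each finite pattern of the new colouring occurs, translated, in the old one.

Since $O$ is $\lambda$-recurrent, there are $h\in O$ and a colour $i$ such that
$$Y=\{x:c(x+P_j(h))=i\text{ for }0\le j\le k'\}$$
is nonempty. By minimality, finitely many translates of $Y$ cover $H$. So there is a map $\phi:H\to H$ with finite image such that $x+\phi(x)\in Y$ for all $x$.

Choose a polynomial $\gamma:G\to\mathbb T^n$ of finite degree at most $D$, and $\eta>0$, such that $\|\gamma(g)-\gamma(h)\|<\eta$ implies $g\in O$. Partition $\mathbb T^n$ into finitely many cells of diameter less than $\eta$. Colour $(x,z)\in H\times\mathbb T^n$ by $\phi(x)$ together with the cell of $z$. Apply the recurrence of $E-h$ to the normalized polynomials
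$$g\mapsto\big(P_j(h+g)-P_j(h),\ \gamma(h+g)-\gamma(h)\big),\qquad 1\le j\le k'.$$
We obtain $x$ and $g$ with $h+g\in E\cap O$ and
$$x+\phi(x)+P_j(h+g)-P_j(h)\in Y\qquad(0\le j\le k').$$
Thus all the points $x+\phi(x)+P_j(h+g)$ have colour $i$. ∎

## 5. Extending a nonrecurrent set

Let $Q:G\to G$ be the identity or, if $G=\mathbb Z$, any element of $\mathbb Z[x]$ with $1\le\deg Q\le D$. We distinguish two cases.

* **Unbounded exponent.** Put $G_*=G$. The modulus $q\ge2$ may be chosen freely.
* **Bounded exponent.** By Prüfer's theorem, $G$ is a direct sum of cyclic groups of prime power order. Fix $q$ to be the least common multiple of the orders that occur infinitely often. Then $G$ has a direct summand $\bigoplus_{\mathbb N}\mathbb Z_q$, and $G_*=\{g:qg=0\}$ has finite index.

**Lemma 7.** Let $\beta:G\to\mathbb T^n$ be a homomorphism, $\Phi\subseteq G$ a finite set, $V$ a nonempty finite set, $a\in G$ and $\eta>0$. There are a homomorphism $\chi:G\to\mathbb T^V$ and elements $(g_v)_{v\in V}$ such that $\|\chi(s)\|<\eta$ for $s\in\Phi$, and the elements $h_I=Q(a+g_I)-Q(a)$ satisfy
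$$\|\beta(h_I)\|<\eta,\qquad\|\chi(h_I)-\mathbf 1_I/q\|<\eta\qquad(I\subseteq V).$$

*Proof.* Suppose the exponent is bounded. Then $Q$ is the identity and $\beta(G)$ is finite. Choose disjoint pairs $e_v,e_v'$ of distinct basis vectors of the summand $\bigoplus\mathbb Z_q$, with $\beta(e_v)=\beta(e'_v)$, on which the elements of $\Phi$ have zero coordinates. Put $g_v=e_v-e'_v$, and let $\chi_v$ be $1/q$ times the $e_v$-coordinate.

Now suppose the exponent is unbounded. Then $N\widehat G$ is infinite for every $N\ge1$, since otherwise $\widehat G$, and hence $G$, would have bounded exponent. So for nonzero $\kappa\in\mathbb Z^V$, the homomorphism $\chi\mapsto\kappa\cdot\chi$ on $\widehat G^V$ has infinite image, and its fibres are Haar null.

The condition $\|\chi(s)\|<\eta$ for $s\in\Phi$ defines a nonempty open subset of $\widehat G^V$. We can therefore choose $\chi$ in it so that no $\kappa\cdot\chi$ with $\kappa\neq0$ lies in the countable group generated by the coordinates of $\beta$. By duality, the closure of $(\beta,\chi)(G)$ contains $\{0\}\times\mathbb T^V$. If $Q$ is the identity, choose $g_v$ with $(\beta,\chi)(g_v)$ at distance less than $\eta/|V|$ from $(0,\mathbf 1_{\{v\}}/q)$.

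It remains to treat $G=\mathbb Z$ and $Q$ of degree $e$ with leading coefficient $c$. Identify $V$ with $[|V|]$ and set $g_v=x^{(e+1)^v}$, for an integer $x$ to be chosen. Distinct monomials of degree at most $e$ in the $g_v$ are distinct powers of $x$. Hence
$$h_I=\sum_{j=1}^Jc_{I,j}x^j,\qquad\text{with }c_{I,j_v}=c\,\mathbf 1_I(v)\text{ for }j_v=e(e+1)^v,$$
where $J$ and the integers $c_{I,j}$ do not depend on $x$.

Let $\theta=(\beta(1),\chi(1))$. Choose $N\ge1$ such that the closure $\Gamma$ of $\mathbb ZN\theta$ is connected. It has finite index in the closure of $\mathbb Z\theta$, so it still contains $\{0\}\times\mathbb T^V$. Every nontrivial character of $\Gamma$ is irrational at $N\theta$. By Weyl's theorem, $\{(x^j\theta)_{j\le J}:x\in N\mathbb Z\}$ is dense in $\Gamma^J$. Choose $x$ with each $x^{j_v}\theta$ sufficiently close to $(0,\mathbf 1_{\{v\}}/(cq))$ and all the other $x^j\theta$ sufficiently close to $0$. ∎

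Call $S\subseteq G$ **$\delta$-separated** if there are a homomorphism $\beta:G\to\mathbb T^n$ and a compact $C\subseteq\mathbb T^n$ with $\mu(C)>\delta$ and
$$C\cap\big(C+\beta(Q(s))\big)=\varnothing\qquad(s\in S).\tag{4}$$
For given $\beta$ and $C$, the set of all $s$ satisfying (4) is open.

**Lemma 8.** Let $S_0$ be a finite $\delta$-separated set meeting every coset of $G_*$. For each $a\in G$ and each level $\lambda$, there is an open $\delta$-separated set $O\supseteq S_0$ such that $(O-a)\setminus\{0\}$ is $\lambda$-recurrent.

*Proof.* Let $\beta,C$ witness the separation of $S_0$. Choose $s_0\in S_0$ with $s_0-a\in G_*$, and put
$$u=\beta(Q(s_0)-Q(a)).$$
Choose $\varepsilon>0$ with $(1-3\varepsilon)\mu(C)>\delta$. In the unbounded case, choose $q>1/\varepsilon$. Apply Theorem 3 with $q,\lambda,\varepsilon$ to obtain $V,\mathcal I$ and witnesses $F,\Omega$.

Regard the values of $F$ as integers in $\{0,\dots,q-1\}$. We can arrange that $\Omega$ has density at least $1-2\varepsilon$ and
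$$F(z+\mathbf 1_I)\,u=F(z)\,u+u\qquad(z\in\Omega,\ I\in\mathcal I).\tag{5}$$
In the bounded case this is automatic, because $qu=0$. In the unbounded case, add a constant to $F$ modulo $q$ so that $\{F=q-1\}$ has density at most $1/q$, and remove this set from $\Omega$.

Define $\rho:\mathbb T^V\to\mathbb Z_q^V$ by $\rho(z)_v=\lfloor qz_v\rfloor$. Let $\widetilde\Omega$ consist of the points $z\in\rho^{-1}\Omega$ whose coordinates all lie at distance at least $\eta$ from $\frac1q\mathbb Z$. It is a finite union of closed cubes. Choose $0<\eta<1/(2q)$ so small that
$$\mu(\widetilde\Omega)\ge1-3\varepsilon\qquad\text{and}\qquad\operatorname{dist}\big(C,\,C+\beta(Q(s_0))\big)>\eta .$$
Apply Lemma 7 with tolerance $\eta/2$ and $\Phi=Q(S_0\cup\{a\})$. Put
$$\beta'=(\beta,\chi),\qquad\Psi(y,z)=y+F(\rho(z))\,u,\qquad C'=\{(y,z):z\in\widetilde\Omega,\ \Psi(y,z)\in C\}.$$
Then $C'$ is compact, and $\mu(C')=\mu(C)\mu(\widetilde\Omega)>\delta$. Let $O$ be the open set of all $s$ satisfying (4) for $\beta',C'$.

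Take $(y,z)\in C'$ and translate it by $\beta'(Q(s))$.

* If $s\in S_0$, then $\rho(z)$ does not change. So $\Psi$ increases by $\beta(Q(s))$ and leaves $C$.
* If $s=a+g_I$ with $I\in\mathcal I$, then $Q(s)=Q(a)+h_I$, so $\|\chi(Q(s))-\mathbf 1_I/q\|<\eta$. Thus $\rho(z)$ increases by $\mathbf 1_I$. By (5), $\Psi$ increases by
$$\beta(Q(a))+\beta(h_I)+u=\beta(Q(s_0))+\beta(h_I).$$
Since $\|\beta(h_I)\|<\eta$, it again leaves $C$.

So $O$ contains $S_0$ and $a+\{g_I:I\in\mathcal I\}$. Each $I\in\mathcal I$ is nonempty, so $\chi(h_I)\ne0$ and hence $g_I\neq0$. Theorem 3 now shows that $(O-a)\setminus\{0\}$ is $\lambda$-recurrent. ∎

## 6. Proofs of Theorems 1 and 2

Enumerate as $(a_i,\lambda_i)_{i\ge1}$ all pairs consisting of an element of $G$ and a level.

**Proposition 9.** Let $Q$ be as in Section 5. Every dense set $E$ contains a dense set $S$ such that $Q(S)$ is $\delta$-nonrecurrent for some $\delta>0$. If $G$ has unbounded exponent, any $0<\delta<\frac12$ may be prescribed.

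*Proof.* We first find $\delta'>\delta$ and a finite $\delta'$-separated set $S_0\subseteq E$ meeting every coset of $G_*$.

In the bounded case the cosets are open and infinite. By Lemma 6, $E$ contains a nonzero element of each, and we let these form $S_0$. Choose a homomorphism $\beta$ to a torus that vanishes on none of them. Take $C$ to be a small closed ball and $0<\delta<\delta'<\mu(C)$.

In the unbounded case fix $\delta<\delta'<\delta''<\frac12$. Apply Lemma 7 with $q=2$, $|V|=1$, $a=0$, $\Phi=\{Q(0)\}$ and small $\eta$. It gives a character $\chi$ for which the open set $\{s:\|\chi(Q(s))\|>\delta''\}$ is nonempty. Let $S_0$ consist of one element of $E$ in this set, and take $\beta=\chi$ and $C=[0,\delta'']$.

Suppose now that $S_{i-1}\supseteq S_0$ is a finite $\delta'$-separated subset of $E$. Let $O\supseteq S_{i-1}$ be given by Lemma 8 for $(a_i,\lambda_i)$. Apply Lemma 6 to the dense set $E-a_i$ and the open set $(O-a_i)\setminus\{0\}$. We obtain a finite set $S_i$ with $S_{i-1}\subseteq S_i\subseteq E\cap O$ such that $(S_i-a_i)\setminus\{0\}$ is $\lambda_i$-recurrent. Each $S_i$ is $\delta'$-separated, and $S=\bigcup_iS_i$ is dense.

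Let $\beta_i,C_i$ witness the separation of $S_i$. Let $\nu_i$ be the image of Haar measure under the map
$$y\mapsto\big(1_{C_i}(y+\beta_i(g))\big)_{g\in G}\in\{0,1\}^G .$$
These measures are shift invariant. Since cylinder sets are clopen, any weak* limit point $\nu$ is shift invariant and satisfies
$$\nu\{\omega:\omega(0)=1\}\ge\delta'>\delta,\qquad\nu\{\omega:\omega(0)=\omega(Q(s))=1\}=0\quad(s\in S).$$
So $Q(S)$ is $\delta$-nonrecurrent. ∎

*Proof of Theorem 2.* Let $Q_1=\mathrm{id},Q_2,\dots$ enumerate the translations $g\mapsto g-a$ of $G$. If $G=\mathbb Z$, enumerate instead all $Q\in\mathbb Z[x]$ with $1\le\deg Q\le D$; this list includes the translations. Proposition 9 applies to each $Q_i$. For a translation, apply the identity case to the translated dense set.

We obtain dense sets $E\supseteq E_1\supseteq E_2\supseteq\cdots$ such that $Q_i(E_i)$ is not a set of measurable recurrence. In the unbounded case we take $E_1$ to be $\delta$-nonrecurrent.

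By Lemma 6, choose finite sets $R_i\subseteq E_i$ such that $(R_i-a_i)\setminus\{0\}$ is $\lambda_i$-recurrent. Then $S=\bigcup_iR_i$ is dense and is contained in $E_1$. Each $S\setminus E_i$ is finite, so
$$Q_i(S)\setminus\{0\}\subseteq Q_i(E_i)\cup Z_i$$
for some finite $Z_i\subseteq G\setminus\{0\}$.

The set $Z_i$ is not a set of measurable recurrence: use the event $\{\omega(0)=1,\ \omega|_{Z_i}=0\}$ in the Bernoulli shift. Taking the product of the two witnessing systems shows that $Q_i(E_i)\cup Z_i$ is not one either. ∎

*Proof of Theorem 1.* We may assume $\varepsilon<\frac12$. Apply Theorem 2 with $G=\mathbb Z$, $E=\mathbb N$, $D=k=\infty$ and $\delta=\frac12-\varepsilon$. This gives (2) and (3), together with a system and a set $B$ witnessing that $S$ is $\delta$-nonrecurrent.

For almost every $x$, the set $A_x=\{n\in\mathbb N:T_nx\in B\}$ satisfies $(A_x-A_x)\cap S=\varnothing$. By the pointwise ergodic theorem, $A_x$ almost surely has a natural density, and this density has mean $\mu(B)>\delta$. A suitable $A_x$ gives (1). ∎

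## References

[B] I. Bárány, *A short proof of Kneser's conjecture*, J. Combin. Theory Ser. A 25 (1978), 325–326.

[BL] V. Bergelson and A. Leibman, *Polynomial extensions of van der Waerden's and Szemerédi's theorems*, J. Amer. Math. Soc. 9 (1996), 725–753.

[BGL] T. C. Brown, R. L. Graham and B. M. Landman, *On the set of common differences in van der Waerden's theorem on arithmetic progressions*, Canad. Math. Bull. 42 (1999), 25–36.

[F] A. H. Forrest, *Recurrence in dynamical systems: a combinatorial approach*, Ph.D. thesis, Ohio State University, 1990.

[G1] J. T. Griesmer, *Bohr topology and difference sets for some abelian groups*, arXiv:1608.01014.

[G2] J. T. Griesmer, *Single recurrence in abelian groups*, arXiv:1701.00465.

[G3] J. T. Griesmer, *Separating Bohr denseness from measurable recurrence*, Discrete Analysis 2021:9.

[HSY] W. Huang, S. Shao and X. Ye, *Nil Bohr-sets and almost automorphy of higher order*, Mem. Amer. Math. Soc. 241 (2016).

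[Ko] K. Komiya, *Equivariant K-theory and maps between representation spheres*, Publ. RIMS 31 (1995), 725–730.

[Kr] I. Kříž, *Large independent sets in shift-invariant graphs: solution of Bergelson's problem*, Graphs Combin. 3 (1987), 145–158.

[LWYZ] H. Liu, Z. Wu, N. Yang and S. Zhang, *Chromatic thresholds for linear equations and recurrence*, arXiv:2603.05490.

[P] D. Pálvölgyi, *A nearcircumsphere-Ramsey theorem for solvable transitive configurations*, arXiv:2608.10865.

[R] A. Robertson, *Down the large rabbit hole*, arXiv:1709.07303.

[Sh] S. Shelah, *Primitive recursive bounds for van der Waerden numbers*, J. Amer. Math. Soc. 1 (1988), 683–697.
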